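\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\gl}{\mathfrak g}
\newcommand{\hl}{\mathfrak h}
\newcommand{\al}{\mathfrak a}
\newcommand{\ssl}{\mathfrak s}
\newcommand{\rl}{\mathfrak r}
\newcommand{\tl}{\mathfrak t}
\newcommand{\R}{\mathbf R}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\LB}{\bar{\mathcal L}}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tp}{{\rm top}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\numberwithin{equation}{section}
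\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Randomly forced geodesic flows on Lie groups\\ with anisotropic friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the geodesic flow of a left-invariant metric with degenerate noise and a positive-definite friction matrix, we show that the H\"ormander condition has exactly two obstructions: an invariant algebraic set of velocities and a first integral affine in the velocity. This holds for all frictions on semisimple groups, groups of polynomial growth and their products, and for generic or nearly scalar frictions on every Lie group. On compact groups the same criterion characterizes exponential convergence to a smooth equilibrium.
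\end{abstract}

\section{Introduction}

The question behind this paper is how little randomness is needed to mix a mechanical system. Following Arnold~\cite{Arnold}, we model the inertial motion by the geodesic flow of a left-invariant metric on a finite-dimensional Lie group $G$. We add friction and a random force, which may act in a few directions only. The position $a\in G$ and the body velocity $z\in\gl$ then satisfy
\begin{equation}\label{sde}
\dot a=az\,,\qquad \dot z=q(z,z)-Dz+\sigma\dot w\,,
\end{equation}
where $q$ is the Euler--Arnold nonlinearity, $D$ is a positive-definite matrix, $\sigma$ is a constant matrix and $w$ is a standard Wiener process.

Hu and \v Sver\'ak~\cite[Theorem 3.1]{HS} settled the case of a scalar $D$. They proved that the parabolic H\"ormander condition~\cite{Hormander} holds on $TG$ if and only if no proper subspace of $\gl$ contains the range of $\sigma$ and is closed under $q$, and they deduced ergodicity for compact $G$. They left open the case of a general $D$, and did not pursue convergence to equilibrium. We take up both problems here.

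The condition of~\cite{HS} remains sufficient for every $D$. Like the arguments in~\cite{HM,HerzogMattingly}, it relies on brackets which are constant vector fields, and these do not see the friction. It is, however, far from necessary. For a bi-invariant metric on a compact semisimple group we have $q=0$, so the condition asks for noise in all directions, whereas we will see that one direction is enough for a generic $D$.

A natural guess is that one should look for subspaces closed under both $q$ and $D$. This fails for two reasons. First, the velocity can be confined to a curved algebraic set, which we call a \emph{trap}. This already happens for a symmetric top (subsection~\ref{top}). Second, the noise can reach all velocities without reaching all of $TG$. On a flat torus, for example, the components of $z+Da$ orthogonal to the forces are conserved. We call quantities of this kind \emph{affine integrals}. They are found by solving linear equations.

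Our main result, Theorem~\ref{main}, says that there is no third obstruction. We prove this for every $D$ when $\gl$ is the direct sum of a semisimple algebra and an algebra of type~R. This class includes the compact, reductive and nilpotent groups and the groups of Euclidean motions. For an arbitrary Lie group we prove it for all $D$ near the scalar matrices, which includes the theorem of~\cite{HS}, and for generic $D$. We do not know whether exceptional frictions exist on the remaining groups.

Theorem~\ref{generic} shows that, for any fixed eigenbasis of $D$ and generic eigenvalues, it is enough to look for linear traps. The whole criterion then reduces to linear algebra. On a semisimple group there are no affine integrals, and a single force suffices whenever it is a cyclic vector of $D$, whatever the metric (Corollary~\ref{oneforce}). For compact $G$, Theorem~\ref{mixing} shows that the criterion is equivalent to exponential convergence to a smooth equilibrium.

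The main proof does not compute long brackets. If the noise reaches all velocities but not all positions, then the missing directions are described by rational solutions of certain transport equations on $\gl$. Their denominators are Darboux polynomials without real zeros. We exclude these by examining center manifolds at infinity, and then we bound the degrees of the polynomial solutions. Comparing the cofactor of a Darboux polynomial with the eigenvalues at a rest point is a classical device, see~\cite{Goriely}.

Through the support theorem~\cite{SV}, our problem is also one of accessibility in control theory~\cite{SJ}. In that language $q$ is, up to a factor, the symmetric product of Lewis and Murray~\cite{LM}, whose criteria were extended to isotropic dissipation in~\cite{CMB}. Accessibility for systems with both inertia and viscous drag on principal bundles was considered in~\cite{KM}. Non-constant brackets have been used for particular stochastic equations, for instance in~\cite{FGRT}. Convergence for Langevin dynamics on Lie groups with noise in all momenta is studied in~\cite{KT}. Our passage from the H\"ormander condition to mixing combines controllability with Harris' theorem in a standard way, cf.~\cite{HM-Harris,Raquepas}.

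\section{Preliminaries}

\subsection{Notation and the unforced motion}

Throughout, $G$ is a connected Lie group of dimension $n$, with universal cover $\tilde G$, and $\ip\cdot\cdot$ is the scalar product on $\gl$ which defines the metric. The symmetric bilinear map $q$ is determined by
\[
\ip{q(z,z)}{x}=\ip{[z,x]}{z}\,,\qquad x,z\in\gl\,.
\]
In particular $\ip{q(z,z)}z=0$. A vector $e$ is \emph{steady} if $q(e,e)=0$. A \emph{friction} is a linear map $D$, not necessarily symmetric, with $\ip{Dz}z\ge\nu|z|^2$ for some $\nu>0$. We set
\[
b(z)=q(z,z)-Dz\,,\qquad \FF=\hbox{range of }\sigma\,.
\]
Rescaling $z$ and $t$ replaces $D$ by any positive multiple, and does not affect the properties studied below.

We write $\pa_X$ for the derivative along a vector field $X$ on $\gl$, and $\pa_q$ when $X=q(z,z)$. Polynomials are real, and $T_\tp$ is the homogeneous part of highest degree of a polynomial map $T$. Representations of $\gl$ are real and finite-dimensional, and we use the same letter for the corresponding representation of $\tilde G$. We count $0$ as an imaginary number.

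Let $(a(t),z(t))$ be the solution of~\eqref{sde} in $\tilde G\times\gl$ with $\sigma=0$, starting at $(1,z)$. Then $|z(t)|\le e^{-\nu t}|z|$, so
\[
E_D(z)=\lim_{t\to\infty}a(t)\qquad\hbox{and}\qquad Z_D(z)=\int_0^\infty z(t)\,dt
\]
exist and are continuous in $(D,z)$. For $D=I$ we have $a(t)=\gamma(1-e^{-t})$, where $\gamma$ is the geodesic with initial velocity $z$. Hence $E_I$ is the Riemannian exponential map. By the Hopf--Rinow theorem,
\begin{equation}\label{HR}
\hbox{every $a\in\tilde G$ equals $E_I(z)$ for some $z$ with $|z|=\dist(1,a)$}\,.
\end{equation}
Conservation of momentum along $\gamma$ reads $\ip{\gamma^{-1}\dot\gamma}k=\ip z{\Ad_\gamma k}$, and gives
\begin{equation}\label{noether}
\ip{Z_I(z)}k=\int_0^1\ip z{\Ad_{E_I(\tau z)}k}\,d\tau\,,\qquad k\in\gl\,.
\end{equation}

\subsection{Ideals and steady vectors}\label{ideals}

If $\al$ is an ideal, then $\al^\perp$ is closed under $q$. The projection identifies the restriction of $q$ to $\al^\perp$ with the Euler--Arnold nonlinearity of $\gl/\al$ for the quotient metric.

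A \emph{factor} of $\gl$ is a quotient $U=\al/\al'$ of two ideals on which $\gl$ acts irreducibly. As a Lie algebra it is abelian or simple. By the Jordan--H\"older theorem only finitely many representations arise in this way. A representation is \emph{orthogonal} if it preserves some scalar product. An irreducible representation $\rho$ in which every $\rho(x)$ has imaginary spectrum is orthogonal. Indeed, $\rho(\gl)$ is reductive, its center consists of semisimple operators with imaginary spectrum, and its semisimple part must be compact.

An algebra $\rl$ is of \emph{type R} if $\ad x$ has imaginary spectrum for every $x\in\rl$. These are the Lie algebras of the groups of polynomial volume growth. We say that $\gl$ is of \emph{class SR} if it is a direct sum of ideals $\ssl\oplus\rl$ with $\ssl$ semisimple and $\rl$ of type R. We always put the compact simple ideals into $\rl$. An abelian factor of such a $\gl$ is a factor of $\rl$ on which $\ssl$ acts trivially, so it is orthogonal.

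For semisimple and nilpotent algebras the next lemma is contained in~\cite{KS} and~\cite{CLNN}.

\begin{lemma}\label{steady}
If a factor $\al/\al'$ is simple or orthogonal, then $\al\cap\al'^\perp$ is spanned by steady vectors. In particular, an algebra of class SR is spanned by steady vectors.
\end{lemma}

\begin{pf}
The factor has an invariant non-degenerate symmetric form. Pull it back to a form $B$ on $\al$, with kernel $\al'$. The space $\al\cap\al'^\perp$ has a basis of vectors $e$ such that $B(e,\cdot)=\lambda\ip e\cdot$ on $\al$ with $\lambda\ne0$. For these, $\lambda\ip{[e,x]}e=B([e,x],e)=0$ for all $x\in\gl$. The last assertion follows by taking a composition series.
\end{pf}

\begin{lemma}\label{growth}
Let $\rho$ be irreducible. If $|\rho(a)k|$ is bounded by a polynomial in $\dist(1,a)$ for some $k\ne0$, then $\rho$ is orthogonal.
\end{lemma}

\begin{pf}
The vectors with such a bound form an invariant subspace, so every vector has one. Hence $e^{t\rho(x)}$ grows at most polynomially in $|t|$, and $\rho(x)$ has imaginary spectrum.
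\end{pf}

\subsection{The Lie algebra hull}

We identify $TG$ with $G\times\gl$. As in~\cite{HS}, a pair $(A,X)$ of maps from $\gl$ to $\gl$ stands for the vector field $\dot a=aA(z)$, $\dot z=X(z)$. The bracket is
\begin{equation}\label{bracket}
[(A,X),(B,Y)]=\big([A,B]+\pa_XB-\pa_YA\,,\ \pa_XY-\pa_YX\big)\,,
\end{equation}
where $[A,B]$ is taken pointwise in $\gl$. Let $\XX_0=(z,b)$. The \emph{hull} $\LL$ is the smallest Lie algebra of vector fields which contains $(0,F)$ for all $F\in\FF$ and satisfies $[\XX_0,\LL]\subset\LL$. Its elements are polynomial in $z$, and $\LL(z)\subset\gl\oplus\gl$ denotes the space of their values. The Fokker--Planck operator of~\eqref{sde} satisfies the \emph{H\"ormander condition} if $\LL(z)=\gl\oplus\gl$ for all $z$. The second components of the elements of $\LL$ form the hull $\LB$ of the equation for $z$ alone.

\begin{lemma}\label{rank}
Let $\XX=(A,X)$ be a polynomial field, and let $\MM$ be a linear space of polynomial fields with $[\XX,\MM]\subset\MM$. Then $\dim\MM(z)$ is constant along the integral curves of $X$. The same holds if the first components take values in a quotient of $\gl$, or are omitted.
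\end{lemma}

\begin{pf}
Finitely many $\YY_i\in\MM$ generate the same module over the polynomials as $\MM$, and $[\XX,\YY_i]=\sum_jc_{ij}\YY_j$ with polynomial $c_{ij}$. The pull-backs of the $\YY_i$ by the flow of $\XX$ therefore solve a linear ODE, so their span at a given point does not depend on time.
\end{pf}

All trajectories of $b$ tend to $0$, and the rank is lower semicontinuous. Hence
\begin{equation}\label{origin}
\dim\LL(z)\ge\dim\LL(0)\,,\qquad\dim\LB(z)\ge\dim\LB(0)\qquad\hbox{for all }z\,.
\end{equation}

\section{Degenerate forcing with general friction}

\subsection{The two obstructions}

\begin{definition}
A \emph{trap} is a non-empty real algebraic set $N\subset\gl$, $N\ne\gl$, which is invariant under the flow of $b$ and under the translations by $\FF$.
\end{definition}

\begin{lemma}\label{trap}
The space $\LB(0)$ contains $\FF$ and is invariant under $D$. It equals $\gl$ if and only if there is no trap.
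\end{lemma}

\begin{pf}
The invariance follows from $[b,Y](0)=DY(0)$.

A trap is closed and invariant, so it contains $0$. The ideal of the polynomials vanishing on it is non-zero and is preserved by $\pa_b$ and the $\pa_F$, hence by $\LB$. If $\LB(0)=\gl$, some field in $\LB$ lowers the order of vanishing at $0$ of any given non-zero element of the ideal. This is impossible for an element of minimal order.

Conversely, let $k=\dim\LB(0)<n$ and put $N=\{z:\ \dim(\LB(z)+\R b(z))\le k\}$. This set is algebraic and contains $0$. It is invariant by Lemma~\ref{rank}, applied to $\LB+\R b$. If $u\notin\LB(0)$, then $b(tu)/t\to-Du\notin\LB(0)$ as $t\to0$, so $tu\notin N$ for small $t\ne0$. Thus $N$ is a trap.
\end{pf}

The second obstruction involves the position. Let $\rho$ be a representation of $\gl$ on $U$. A linear map $\beta\colon\gl\to U$ is a \emph{cocycle} if $\beta[x,y]=\rho(x)\beta y-\rho(y)\beta x$. The affine maps $p\mapsto\rho(x)p+\beta x$ then generate an action $p\mapsto a\cdot p$ of $\tilde G$ on $U$. For a map $\phi\colon\gl\to U$, the derivative of the function $a\cdot\phi(z)$ along $(A,X)$ is
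\begin{equation}\label{deriv}
\rho(a)\big(\pa_X\phi+\rho(A)\phi+\beta A\big)\,.
\end{equation}
If $\phi=\ell$ is linear, this vanishes for $\XX_0$ exactly when $\beta=\ell D$ and $\ell q(z,z)+\rho(z)\ell z=0$.

\begin{definition}
An \emph{affine integral} is a non-zero linear map $\ell$ from $\gl$ to an orthogonal abelian factor $(U,\rho)$ of $\gl$ such that
\begin{equation}\label{affine}
\ell\,\FF=0\,,\qquad \ell\,q(z,z)+\rho(z)\,\ell z=0\ \hbox{ for all }z\,,\qquad \ell D\hbox{ is a cocycle}\,.
\end{equation}
\end{definition}

For each of the finitely many representations $\rho$, \eqref{affine} is a system of linear equations for $\ell$. In a linear space of matrices, \emph{generic} will mean outside the zero set of some non-zero polynomial, which may depend on $\gl$, the metric and $\FF$.

\begin{theorem}\label{main}
If the H\"ormander condition holds for~\eqref{sde}, then there is no trap and no affine integral. The converse is true in each of the following cases.
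\begin{itemize}
\item[(a)] $\gl$ is of class SR, and $D$ is any friction.
\item[(b)] $\gl$ is arbitrary, and $\|cD-I\|\le\delta$ for some $c>0$. Here $\delta>0$ depends only on $\gl$ and the metric.
\item[(c)] $\gl$ is arbitrary, and $D$ is a generic friction in any given linear space of matrices containing $I$.
\end{itemize}
\end{theorem}

The necessity is already clear. A trap makes $\LB(0)\ne\gl$. An affine integral gives the function $a\cdot\ell z$, which is annihilated by $\LL$ and has non-zero differential. The converse is proved in the next three subsections.

\medskip\noindent{\it Remarks.}
1. Suppose that no proper subspace containing $\FF$ is closed under $q$. Then there is no trap, by the identity $[v,[v',b]]=2q(v,v')$ for constant fields used in~\cite{HS}. There is no affine integral either, since $\ker\ell$ is closed under $q$. For scalar $D$, on the other hand, any such subspace is a trap. So (b) contains the criterion of~\cite{HS}.

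\smallskip\noindent
2. A semisimple algebra has no abelian factors. In that case the H\"ormander condition on $TG$ is equivalent to the one on $\gl$, for every metric, friction and forcing.

\smallskip\noindent
3. Non-trivial $\rho$ do occur. Consider a body in a fluid, with $G=SE(3)$, which is driven by torques only and whose translational drag is $\gamma$ times its translational velocity. Then its spatial impulse plus $\gamma$ times its position is conserved.

\subsection{Local analysis at steady vectors}

From now on $\kappa$ denotes a real linear form on $\gl$. If $\Phi$ takes values in a representation $\rho$ and
\begin{equation}\label{transport}
\pa_b\Phi+\rho(z)\Phi=\kappa(z)\Phi\,,
\end{equation}
then integration along the unforced motion gives
\begin{equation}\label{formula}
\Phi(z)=e^{-\kappa(Z_D(z))}\rho(E_D(z))\,\Phi(0)\,.
\end{equation}
Both lemmas below use the following fact. If a matrix $L$ has imaginary spectrum, then so does the operator $\pa_{Lx}$ on homogeneous polynomials in $x$, since its eigenvalues are sums of eigenvalues of $L$.

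\begin{lemma}\label{darboux}
If a polynomial $P\not\equiv0$ satisfies $\pa_bP=\kappa P$, then $\kappa(e)=0$ for every steady vector $e$.
\end{lemma}

\begin{pf}
By~\eqref{formula}, $P$ has no real zeros. Such a polynomial satisfies $|P(z)|\ge c(1+|z|)^{-M}$ for some $c,M>0$, see~\cite{Hormander58}. On $\R\times\gl$ put
\[
\tilde P(s,z)=s^{\deg P}P(z/s)\,,\qquad\tilde b(s,z)=\big(0,\ q(z,z)-sDz\big)\,.
\]
Then $\pa_{\tilde b}\tilde P=\kappa(z)\tilde P$. The point $(0,e)$ is a zero of $\tilde b$, and near it $|\tilde P|\ge c'|s|^{r}$ for some integer $r$.

The linearization of $\tilde b$ at this point has its range in $\{s=0\}$. Hence its center subspace $C$, the spectral subspace for the imaginary eigenvalues, is not contained in $\{s=0\}$. By the center manifold theorem~\cite{Kelley} there is a locally invariant manifold of class $C^{r+1}$ tangent to $C$. The restriction of $\tilde P$ to it vanishes at $(0,e)$ to order at most $r$. Let $p\ne0$ be the lowest homogeneous term of its Taylor expansion. Then $\pa_{Lx}p=\kappa(e)p$, where $L$ is the linearization on $C$. So the real number $\kappa(e)$ is imaginary.
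\end{pf}

The next lemma is needed only for non-compact groups. Let $\ssl_1$ be a non-compact simple ideal of $\gl$, with Killing form $B$. Define a linear surjection $y\colon\gl\to\ssl_1$ by $B(y(z),x)=\ip zx$ for $x\in\ssl_1$. The definition of $q$ gives the Lax equation
\begin{equation}\label{lax}
\pa_qy=[y,z]\,.
\end{equation}

\begin{lemma}\label{weights}
Let $\rho$ be a representation of $\gl$ on $W$. Let $T$ be a polynomial on $\gl$ with values in $W$ (and $\epsilon=0$) or in ${\rm Hom}(\gl,W)$ (and $\epsilon=1$), such that
\begin{equation}\label{killing}
\pa_qT+\rho(z)T+2\epsilon\,T\circ q(z,\cdot)=\kappa(z)T\,.
\end{equation}
Then $\rho(y(z))T(z)=0$ for all $z$. Consequently, for generic $z$ the values of $T(z)$ are annihilated by the Cartan subalgebra of $\ssl_1$ which contains $y(z)$.
\end{lemma}

\begin{pf}
We first construct a suitable steady vector. As $\ssl_1$ is not compact, it has a Cartan subalgebra $\tl$ containing an element $\eta_0\ne0$ on which all roots are real. Choose a regular $\eta\in\tl$ close to $\eta_0$ on which distinct weights of $W$ take distinct values. Its adjoint orbit $\mathcal O$ is closed, so $|z|$ attains its minimum on $y^{-1}(\mathcal O)$ at some $e$. After conjugating $\tl$, $\eta_0$ and $\eta$, we may assume $y(e)=\eta$.

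Since $\ker y=\ssl_1^\perp$, we have $e\in\ssl_1$. The first variation gives $B([x,\eta],e)=0$ for all $x\in\ssl_1$, so $e\in\tl$. Therefore $\ip{[e,x]}e=B(\eta,[e,x])=0$ for all $x\in\gl$. Thus every minimizer is steady.

Some root has non-zero real part at $e$. Otherwise $B(\eta_0,e)=\sum_\alpha\alpha(\eta_0)\alpha(e)$ is both real and imaginary, hence zero. Let $r(x)$ be the spectral radius of $\ad x$, which is invariant under conjugation. We would then have
\[
|e|^2=B(\eta-\eta_0,e)\le C\,r(\eta-\eta_0)\,|e|\,,\qquad r(\eta)=r(y(e))\le C|e|\,,
\]
with $C$ independent of $\eta$. This is impossible for $\eta$ close to $\eta_0$.

The linearization $L=2q(e,\cdot)$ has imaginary spectrum. Otherwise the stable manifold theorem gives a non-constant solution of $\dot z=q(z,z)$ which tends to $e$ as $t\to\infty$ or as $t\to-\infty$. Along it $|z|=|e|$, and by~\eqref{lax} the spectrum of $\ad y(z)$ is that of $\ad\eta$. For $z$ near $e$, the element $y(z)$ is conjugate to an element $\eta(z)\in\tl$ near $\eta$, which depends analytically on $z$. Equality of the spectra forces $\eta(z)=\eta$. So the solution consists of minimizers. These are steady, a contradiction.

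Now let $\Pi_\mu(z)$, for $z$ near $e$, be the spectral projection of $\rho(y(z))$ for the eigenvalue $\mu(\eta(z))$, where $\mu$ is a weight. It is analytic, and $\pa_q\Pi_\mu=[\Pi_\mu,\rho(z)]$ by~\eqref{lax}. Hence $\Pi_\mu T$ also solves~\eqref{killing}. Let $\Lambda$ be the set of $\mu$ with $\Pi_\mu T\not\equiv0$. For $\mu\in\Lambda$, the lowest Taylor term $\tau(x)$ of $(\Pi_\mu T)(e+x)$ takes values in the weight space of $\mu$, and
\[
\pa_{Lx}\tau+\epsilon\,\tau\circ L=(\kappa(e)-\mu(e))\,\tau\,.
\]
The operator on the left has imaginary spectrum. Therefore
\begin{equation}\label{real}
\mu(e_h)=\kappa(e)\qquad\hbox{for all }\mu\in\Lambda\,,
\end{equation}
where $e_h\in\tl$ is the hyperbolic part of $e$, defined by $\alpha(e_h)=\re\alpha(e)$ for all roots $\alpha$. We have seen that $e_h\ne0$.

The set $\Lambda$ is invariant under the Weyl group of the complexification of $\ssl_1$. To see this, consider the monic polynomial $M(t)$ of least degree, over the field of rational functions of $z$, with $M(\rho(y(z)))T(z)=0$. It divides the characteristic polynomial of $\rho(y(z))$, so its coefficients are polynomials in $z$ by Gauss' lemma. Near $e$ it equals $\prod_{\mu\in\Lambda}(t-\mu(\eta(z)))$. Its coefficients are therefore invariant polynomials of $y(z)$, and their restrictions to $\tl$ are Weyl invariant. This proves the invariance of $\Lambda$.

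Thus~\eqref{real} remains true when $e_h$ is replaced by any point of its Weyl orbit. This orbit has mean zero, so each $\mu\in\Lambda$ vanishes on it. It also spans the complexification of $\tl$, because $e_h$ is real and non-zero and $\ssl_1$ is simple. Hence $\Lambda\subset\{0\}$. The polynomial $\rho(y(z))T(z)$ vanishes near $e$, and so everywhere.
\end{pf}

\subsection{Polynomial solutions of the transport equations}

A one-form $\om$ on $\gl$ with values in a quotient $\pi\colon\gl\to\gl'$ will be called a \emph{flat lift} if
\begin{equation}\label{flat}
\om(b)=\pi z\,,\qquad\pa_u\om(v)-\pa_v\om(u)+[\om(u),\om(v)]=0
\end{equation}
for all constant $u,v$. Differentiating the first equation and using the second, we obtain
\begin{equation}\label{flat2}
\pa_b\om(u)+[\pi z,\om(u)]+\om\big(2q(z,u)-Du\big)=\pi u\,.
\end{equation}

\begin{proposition}\label{liouville}
Fix an integer $m$. Assume that $\gl$ is of class SR, or that $\|D-I\|\le\delta$, where $\delta>0$ is sufficiently small in terms of $m$, $\gl$ and the metric. Then the following statements hold for polynomials of degree at most $m$.
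\begin{itemize}
\item[(i)] If $\pa_bP=\kappa P$, then $P$ is constant.
\item[(ii)] Let $\beta\ne0$ be a cocycle with values in an abelian factor $(U,\rho)$. If $\phi(0)=0$ and $\pa_b\phi+\rho(z)\phi+\beta z=0$, then $U$ is orthogonal and $\phi$ is linear.
\item[(iii)] Let $\gl'$ be a semisimple quotient of $\gl$. If $\Phi$ solves~\eqref{transport} with values in $W=\bigwedge^d\gl'$, then $\rho(\gl)\Phi(0)=0$.
\item[(iv)] There is no polynomial flat lift with values in a simple quotient of $\gl$.
\end{itemize}
\end{proposition}

\begin{pf}[Proof for class SR]
Here the degree plays no role.

(i) If $P\not\equiv0$, Lemmas~\ref{steady} and~\ref{darboux} give $\kappa=0$. Then $P=P(0)$ by~\eqref{formula}.

(ii) We know that $U$ is orthogonal. By~\eqref{deriv}, $a\cdot\phi(z)$ is conserved by the unforced motion, so
\begin{equation}\label{phi}
\phi(z)=E_D(z)\cdot0=\int_0^\infty\rho(a(t))\,\beta z(t)\,dt\,.
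\end{equation}
Orthogonality gives $|\phi(z)|\le C|z|$, and so $\phi$ is linear.

(iii) Let $\Phi\not\equiv0$. Then $\Phi_\tp$ solves~\eqref{killing} with $\epsilon=0$. Apply Lemma~\ref{weights} to each simple ideal of $\ssl$. For generic $z$ we obtain a vector $v=\Phi_\tp(z)\ne0$ annihilated by a Cartan subalgebra of $\ssl$.

The orbit of such a vector under the complexified group of $\ssl$ is closed. Indeed, take a Hermitian norm invariant under a compact form adapted to the Cartan subalgebra. Root vectors map $v$ into weight spaces orthogonal to $v$, so $v$ is a critical point of the norm on its orbit, and this implies that the orbit is closed~\cite{KN}. Hence some real homogeneous $\ssl$-invariant polynomial $J_0$ of positive degree does not vanish at $v$.

The image of $\rl$ in $\gl'$ is semisimple and of type R, hence compact. Averaging $J_0^2$ over the corresponding group gives a homogeneous $\gl$-invariant polynomial $J$ with $J(v)>0$. Now $P=J(\Phi)$ has degree $\deg J\cdot\deg\Phi$ and satisfies $\pa_bP=(\deg J)\,\kappa P$. By (i), $\Phi$ is constant. By~\eqref{transport} it spans an invariant line, and $\gl'$ acts trivially on that line.

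(iv) Let $\om$ be a flat lift whose coefficients have degree $k$. At $z=0$, equation~\eqref{flat2} gives $\om=-\pi D^{-1}$, which is onto. If $k=0$, then~\eqref{flat} makes $\gl'$ abelian. So $k\ge1$.

Regard $\gl'$ as an algebra of matrices through $\ad$. At generic $z$ all values of $\om_\tp$ are semisimple. This is clear if $\gl'$ is compact. Otherwise $\gl'$ is the image of a simple ideal of $\ssl$. The part of~\eqref{flat2} of degree $k+1$ is then~\eqref{killing} with $\epsilon=1$ and $\kappa=0$, and Lemma~\ref{weights} puts the values in a Cartan subalgebra.

Let $\Om=\om(z)$ be the value of $\om$ on the radial field. Let $\hat\om$ be obtained from $\om$ by multiplying its part with coefficients of degree $j$ by $j+1$, for each $j$. From~\eqref{flat} and~\eqref{flat2}, together with $2q(z,z)-Dz=2b+Dz$, we find
\begin{equation}\label{Omega}
\pa_u\Om=\hat\om(u)+[\Om,\om(u)]\,,\qquad\pa_b\Om=-\om(Dz)+[\Om,\pi z]\,.
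\end{equation}
The first identity gives $\tr(\om(u)^{p-1}\pa_u\Om)=\tr(\om(u)^{p-1}\hat\om(u))$ for all $p\ge1$. If $\deg\Om\le k$, the terms of degree $pk$ show that $\tr\om_\tp(u)^p=0$ for all $p$. Then $\om_\tp(u)$ is nilpotent and generically semisimple, so $\om_\tp=0$, which is false.

Hence $\Om_\tp=\om_\tp(z)$ has degree $k+1$ and is generically semisimple. We can choose $p$ so that $S=\tr\Om^p$ has degree exactly $M=p(k+1)$. By~\eqref{Omega},
\[
\pa_bS+\frac1{k+1}\,\pa_{Dz}S=p\,\tr\Big(\Om^{p-1}\Big(\frac{\hat\om}{k+1}-\om\Big)(Dz)\Big)\,.
\]
The right-hand side has degree at most $M-1$ and vanishes at $0$. The left-hand side is the derivative of $S$ along $q(z,z)-\frac k{k+1}Dz$. As $k\ge1$, the trajectories of this field decay exponentially. Integrating along them we get $|S(z)|\le C(|z|+|z|^{M-1})$, which contradicts $\deg S=M$.
\end{pf}

\begin{pf}[Proof for $D$ near $I$]
Suppose that one of the statements fails for a sequence $D_j\to I$. We pass to subsequences freely. There are finitely many factors, up to isomorphism, and finitely many semisimple quotients, so these may be taken independent of $j$. In (i) and (iii) the forms $\kappa_j$ are bounded, as one sees from the equation for the normalized part of highest degree. Recall also that a pointwise limit of polynomials of degree at most $m$ is a polynomial, and that the coefficients then converge.

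(i) Let $P_j$ be non-constant. By~\eqref{formula} we have $\kappa_j\ne0$, and we may assume $P_j(0)=1$. Let $|\kappa_j|\to c\ge0$ and $\kappa_j/|\kappa_j|\to\ip k\cdot$. By Lemma~\ref{darboux}, the unit vector $k$ is orthogonal to all steady vectors. Put $\Theta(z)=\ip{Z_I(z)}k$. By~\eqref{formula}, the polynomials $(1-P_j)/|\kappa_j|$ converge to
\[
\psi=(1-e^{-c\Theta})/c\qquad(\psi=\Theta\hbox{ if }c=0)\,,
\]
so $\psi$ is a polynomial.

Choose a factor $(\al/\al',\rho)$ with $k\in\al\setminus\al'$. By Lemma~\ref{steady} it is abelian and not orthogonal. In particular it is a representation of $\gl/\al$. For $z\in\al^\perp$ and $u\in\al\cap\al'^\perp$, formula~\eqref{noether} gives $\Theta(z)=0$ and
\[
\pa_u\psi(z)=\pa_u\Theta(z)=\int_0^1\ip u{\Ad_{E_I(\tau z)}k}\,d\tau\,.
\]
Applying $1+\pa_z$, we see that $\rho(E_I(z))\bar k$ is a polynomial in $z\in\al^\perp$, where $\bar k\ne0$ is the class of $k$. By~\eqref{HR} and Lemma~\ref{growth}, both applied to $\gl/\al$, the factor is orthogonal. This is a contradiction.

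(ii) If $U$ is orthogonal, the previous proof applies. Otherwise normalize so that $\beta_j\to\beta\ne0$. By~\eqref{phi}, the function $E_I(z)\cdot0$ for the action defined by $\beta$ is a polynomial. By~\eqref{HR}, $a\cdot0$ grows at most polynomially in $\dist(1,a)$. So does $\rho(a)(g\cdot0)=ag\cdot0-a\cdot0$ for each fixed $g$. Choosing $g$ with $g\cdot0\ne0$, we contradict Lemma~\ref{growth}.

(iii) Project $\Phi_j$ onto the invariant complement $W_1$ of the invariant vectors of $W$, and normalize so that $|\Phi_j(0)|=1$. By~\eqref{formula} we obtain in the limit a polynomial solution of~\eqref{transport} for $D=I$ with $0\ne\Phi(0)\in W_1$. Write $\gl'=\gl/\al$. For $D=I$ the field $b$ is tangent to $\al^\perp$. The restriction of $\Phi$ to $\al^\perp$ contradicts (iii) for the algebra $\gl'$, which is of class SR.

(iv) Let $\om^{(i)}$ be the part of $\om$ with coefficients of degree $i$. Equation~\eqref{flat2} expresses $\pa_{Dz}\om^{(i)}(u)+\om^{(i)}(Du)$ in terms of $\pi$ and $\om^{(i-1)}$. For $D=I$ this expression is $(i+1)\om^{(i)}(u)$. By induction on $i$, the flat lifts for $D_j$ converge to a polynomial flat lift for $D=I$. Its restriction to $(\ker\pi)^\perp$ contradicts (iv) for the simple algebra $\gl'$.
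\end{pf}

Call a rational map \emph{regular} if it has a denominator which does not vanish at $0$. Under the assumptions of the proposition, part (i) has the following consequence.

\begin{lemma}\label{poles}
Let $f$ be a regular rational vector function, with a denominator of degree at most $m$. If $\pa_bf=Af+g$ with polynomial $A$ and $g$, then $f$ is a polynomial.
\end{lemma}

\begin{pf}
Write $f=V/P$ in lowest terms, so that $P(0)\ne0$. The equation shows that $P$ divides $(\pa_bP)V$, and hence it divides $\pa_bP$. The quotient has degree at most one, and it vanishes at $0$ because $b(0)=0$. By (i), $P$ is constant.
\end{pf}

\subsection{Proof of Theorem~\ref{main}}

We first treat (a) and (b). Assume that there is no trap and that the H\"ormander condition fails. We have to find an affine integral.

By Lemma~\ref{trap} and~\eqref{origin}, $\LB(z)=\gl$ for all $z$, so the flows of the fields in $\LB$ are locally transitive on $\gl$. By Lemma~\ref{rank}, both $\LL$ and $\LL+\R\XX_0$ have constant rank. The two ranks agree at $z=0$, where $\XX_0$ vanishes. Hence $\LL$ defines a left-invariant involutive distribution which contains $\XX_0$. By~\eqref{bracket},
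\[
\hl=\{x\in\gl:\ (x,0)\in\LL(0)\}
\]
is a subalgebra, and by our assumption $\hl\ne\gl$.

Let $\al$ be maximal among the ideals with $\hl+\al\ne\gl$. Let $\pi\colon\gl\to\gl'=\gl/\al$ be the projection, and put $\hl'=\pi\hl$ and $d=\dim\hl'$. Then $\hl'\ne\gl'$, and
\begin{equation}\label{primitive}
\hl'+U=\gl'\qquad\hbox{for every non-zero ideal $U$ of $\gl'$}\,.
\end{equation}
In particular, $\hl'$ contains no non-zero ideal of $\gl'$.

Applying $\pi$ to the first components, we obtain a distribution $\LL'(z)\subset\gl'\oplus\gl$. It is involutive and of constant rank for the same reasons, and it contains $(\pi z,b)$ and the fields $(0,F)$. By Cramer's rule it has, near $z=0$, a frame of the form
\[
(x_1(z),0),\dots,(x_d(z),0)\,,\qquad(\om(u),u)\,,
\]
where $u$ runs through a basis of $\gl$. Here the $x_i$ and the one-form $\om$ are regular rational, and the $x_i(0)$ span $\hl'$.

The degrees of these functions are bounded independently of $D$ and $\FF$. Indeed, we may take $\sigma$ to be an $n\times n$ matrix, and the iterated brackets are polynomial in $(z,D,\sigma)$. By Hilbert's basis theorem finitely many of them span $\LL(z)$ for all values of these variables. Thus all functions constructed below have numerators and denominators of degree at most some $m$, which depends only on $\gl$ and the metric. We apply Proposition~\ref{liouville} with this $m$, and this fixes $\delta$.

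If $d=0$, involutivity and the fact that $(\pi z,b)\in\LL'(z)$ say that $\om$ is a flat lift. By~\eqref{flat2} and Lemma~\ref{poles}, $\om$ is then a polynomial.

\smallskip
\emph{The algebra $\gl'$ is not semisimple.} Suppose it is. If $d=0$, then $\gl'$ is simple by~\eqref{primitive}, and $\om$ contradicts (iv). If $d>0$, multiply $x_1\wedge\dots\wedge x_d$ by a rational function so as to obtain a polynomial $\Phi$ with coprime components. Then $\Phi(0)\ne0$. By involutivity, each $\pa_bx_i+[\pi z,x_i]$ is a combination of the $x_j$, so $\Phi$ solves~\eqref{transport} with some rational function $\kappa$. Since the components of $\Phi$ are coprime, $\kappa$ is a polynomial. It has degree at most one and vanishes at $0$. By (iii), $\gl'$ annihilates $\bigwedge^d\hl'$. So $\hl'$ is a non-zero ideal, a contradiction.

\smallskip
\emph{Construction of the integral.} It follows that $\gl'$ has a minimal non-zero abelian ideal $U$. It is an abelian factor of $\gl$, with representation $\rho$. By~\eqref{primitive}, $\hl'\cap U$ is an ideal. Hence it is zero, and $\gl'=\hl'\oplus U$. The projection $\beta$ onto $U$ along $\hl'$ is a non-zero cocycle. We use the letters $\rho,\beta$ also for their compositions with $\pi$.

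Let $G'$ be the simply connected group with Lie algebra $\gl'$. In its affine action on $U$, the connected subgroup $H'$ with Lie algebra $\hl'$ fixes $0$. The leaf of $\LL'$ through $(1,0)$ in $G'\times\gl$ is invariant under left translations by $H'$. Locally it is $\{(hs(z),z):h\in H'\}$, with an analytic $s$ such that $s(0)=1$. Put $\phi(z)=s(z)^{-1}\cdot0$. Then $\phi(0)=0$, and $a\cdot\phi(z)$ vanishes on the local leaf. By~\eqref{deriv},
\begin{equation}\label{leaf}
\pa_X\phi+\rho(A)\phi+\beta A=0\qquad\hbox{for }(A,X)\in\LL'(z)\,.
\end{equation}
In particular $\pa_b\phi+\rho(z)\phi+\beta z=0$, and $\pa_F\phi=0$ for $F\in\FF$.

The map $\phi$ is a polynomial. If $d=0$, then $\rho=0$ and $d\phi=-\om$, which we know to be polynomial. Let $d>0$. The vectors of $U$ which commute with $\hl'$ form an ideal. It is not $U$, since $\hl'$ is not an ideal, so it is zero. Therefore the equations $\rho(x_i)\phi+\beta x_i=0$, which are part of~\eqref{leaf}, determine $\phi$ near $0$ as a regular rational map. Lemma~\ref{poles} applies.

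By (ii), $U$ is orthogonal and $\phi=\ell$ is linear. Separating the linear and quadratic terms gives $\ell D=\beta\ne0$ and $\ell q(z,z)+\rho(z)\ell z=0$. As $\ell\FF=0$, the map $\ell$ is an affine integral. This proves (a) and (b).

\smallskip
For (c), let $\mathcal D$ be the given linear space. Consider the three properties: $\LL(0)=\gl\oplus\gl$; $\LB(0)=\gl$; there is no affine integral. Each makes sense for all $D\in\mathcal D$ and fails on an algebraic subset. If the second or the third fails on all of $\mathcal D$, there is nothing to prove. Otherwise both hold at some $D$ close to $I$. By (b) the first then holds at that $D$, and hence for generic $D$. In view of~\eqref{origin}, this completes the proof.\hfill$\Box$

\subsection{Generic friction}

The eigenvectors of $D$ are often dictated by the geometry, as with the principal axes of a body. We therefore keep them fixed and vary only the eigenvalues.

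\begin{theorem}\label{generic}
Let $G$ be any connected Lie group with a left-invariant metric. Fix $\FF$ and an orthonormal basis of $\gl$. For a generic friction $D={\rm diag}(\lambda_1,\dots,\lambda_n)$, the H\"ormander condition holds if and only if there is no affine integral and no proper subspace containing $\FF$ is closed under both $q$ and $D$.
\end{theorem}

\begin{pf}
Such a subspace is a trap. Assume that there is none, so that no proper coordinate subspace containing $\FF$ is closed under $q$. By Theorem~\ref{main}(c) and Lemma~\ref{trap}, it is enough to show $\LB(0)=\gl$ for generic $\lambda$. For this it suffices to find one such $\lambda$.

We assign weights to the coordinates. Put $r_k=1$ if $F^k\ne0$ for some $F\in\FF$. Successively for $r=2,3,\dots$, give the weight $r$ to each remaining $k$ such that $q^k_{ij}\ne0$ for some $i,j$ with $r_i+r_j=r$. By our assumption every index receives a weight, and $r_k\le r_i+r_j$ whenever $q^k_{ij}\ne0$. Substitute $z^k=\ve^{r_k}x^k$ and let $\ve\to0$. The space of forces is unchanged, and the drift converges to
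\[
\dot x^k=-\lambda_kx^k+Q^k(x)\,,\qquad Q^k=\sum_{r_i+r_j=r_k}q^k_{ij}x^ix^j\,,
\]
where $Q^k\ne0$ if $r_k\ge2$. Full rank of the hull at $0$ is an open condition, so it suffices to obtain it for this triangular system.

For the coordinates of weight one, any distinct $\lambda_k$ will do, by the Vandermonde determinant. We add the other coordinates one at a time, in order of increasing weight. Let $X$ be the drift of the coordinates $x$ treated so far, and assume that its hull $\MM$ has full rank at $0$. The next equation is $\dot x'=-\lambda x'+Q(x)$, where $Q\ne0$ lies in the finite-dimensional space $\mathcal P_r$ of polynomials of weight $r\ge2$. The operator $\pa_X$ preserves $\mathcal P_r$. For large $\lambda$ put
\[
g=(\lambda+\pa_X)^{-1}Q=\sum_{j\ge0}(-1)^j\lambda^{-j-1}\pa_X^jQ\,.
\]

Suppose that $\pa_Fg=0$ for all $F\in\FF$ and all large $\lambda$. Then the span of the $\pa_X^jQ$ is invariant under $\pa_X$ and is annihilated by the $\pa_F$, hence by $\MM$. This would make $Q$ constant. So there are $F$ and arbitrarily large $\lambda$ with $\pa_Fg\ne0$.

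In the coordinates $x$ and $\xi=x'-g(x)$, the drift is $X-\lambda\xi\pa_\xi$ and the forces are $F-(\pa_Fg)\pa_\xi$. The bracket with the drift acts on the fields of weight $-1$ in $x$ with a spectrum independent of $\lambda$. It acts on $\mathcal P_{r-1}\pa_\xi$ as $\pa_X+\lambda$. For large $\lambda$ the two spectra are disjoint, so the new hull contains $F$ and $(\pa_Fg)\pa_\xi$ separately. It therefore contains $\MM$ and all fields $(\pa_{Y_1}\cdots\pa_{Y_j}\pa_Fg)\,\pa_\xi$ with $Y_i\in\MM$. One of the latter is non-zero at the origin, because $\MM$ has full rank there. This completes the induction.
\end{pf}

If the eigenvectors may vary too, we can count the forces which are needed. Let $\mathfrak k$ be the space of those $\xi\in\gl$ for which $\ad\xi$ is skew-symmetric.

\begin{corollary}\label{oneforce}
(a) If $G$ is semisimple and $\FF+D\FF+\dots+D^{n-1}\FF=\gl$, then the H\"ormander condition holds.

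(b) Let $\FF\ne0$, and assume that $\gl$ acts trivially on each of its orthogonal abelian factors, as is the case for reductive and nilpotent algebras. If
\begin{equation}\label{count}
\dim(\mathfrak k\cap\FF^\perp)\le\dim\,[\gl,\gl]\,,
\end{equation}
then the H\"ormander condition holds for generic symmetric frictions. Otherwise it holds for no friction.
\end{corollary}

\begin{pf}
By Lemma~\ref{trap}, the Kalman condition in (a) excludes traps. This proves (a). If $\FF\ne0$, that condition holds for generic symmetric $D$.

In (b) the affine integrals are the forms $\ip\xi\cdot$ with $0\ne\xi\in A=\mathfrak k\cap\FF^\perp$ and $\ip\xi{D[\gl,\gl]}=0$. If~\eqref{count} fails, one exists for every $D$. If~\eqref{count} holds, choose $C\subset[\gl,\gl]$ with $\dim C=\dim A$. Some symmetric form is non-degenerate on $A\times C$: take it positive on $A\cap C$, let it pair complements of $A\cap C$ in $A$ and in $C$ dually, and set the other blocks to zero. So one symmetric $D$, and hence a generic one, has no affine integral. Now apply Theorem~\ref{main}(c).
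\end{pf}

For a bi-invariant metric, \eqref{count} says that $\dim\FF$ is at least the dimension of the center. With scalar friction one needs $\dim\FF=n$.

\subsection{Convergence to equilibrium on compact groups}

By It\^o's formula the process~\eqref{sde} does not explode, and its transition probabilities $P_t$ satisfy
\begin{equation}\label{lyap}
P_tV\le e^{-2\nu t}V+K(1-e^{-2\nu t})\,,\qquad V=|z|^2\,,\quad K=\tr(\sigma\sigma^T)/(2\nu)\,.
\end{equation}

\begin{theorem}\label{mixing}
Let $G$ be compact and connected, and let $D$ be any friction. If there is no trap and no affine integral, then~\eqref{sde} has a unique stationary probability measure $\mu$. Its density is smooth and independent of $a$, and for some $C,\gamma>0$,
\[
\|P_t((a,z),\cdot)-\mu\|_{TV}\le C(1+|z|^2)\,e^{-\gamma t}\,.
\]
If there is a trap or an affine integral, then $P_t((1,0),\cdot)$ is singular with respect to the volume for every $t$.
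\end{theorem}

\begin{pf}
Write $x\rightsquigarrow x'$ if $x'$ lies in the closure of the set which can be reached from $x$ when $\dot w$ is replaced by piecewise smooth controls. This relation is transitive and invariant under left translations. By the support theorem~\cite{SV}, the support of $P_t(x,\cdot)$ is the closure of the set reachable at time $t$.

Controlled trajectories from $(1,0)$ do not leave a trap, because generators of its ideal satisfy a linear ODE along them. If $\ell$ is an affine integral, their lifts to $\tilde G\times\gl$, and those of the process itself, stay in the null set $\{a\cdot\ell z=0\}$. This proves the last statement.

If neither obstruction is present, Theorem~\ref{main}(a) gives the H\"ormander condition. Then $P_t$ has a jointly smooth density $p_t(x,x')$, see~\cite{Hormander,IK}. The set $S=\{a:(1,0)\rightsquigarrow(a,0)\}$ is a closed subsemigroup of a compact group, hence a subgroup. The support of $P_1((1,0),\cdot)$ has interior points, and $(a,z)\rightsquigarrow(aE_D(z),0)$. So $S$ has interior points, and $S=G$. It follows that $x\rightsquigarrow(1,0)$ for every $x$.

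Choose open sets $O\ni(1,0)$ and $O'\ne\emptyset$ such that $p_1\ge c>0$ on $O\times O'$. Choose an open $O_1\ni(1,0)$ such that unforced trajectories starting in $O_1$ stay in $O$. Every point has a neighborhood which one control steers into $O_1$. Hence there is a time $T$ at which each point of the compact set $\{V\le2K+1\}$ can be steered into $O$. On that set the function $P_T(x,O)$ is positive and lower semicontinuous. So $P_{T+1}(x,\cdot)$ is bounded below there by a fixed positive multiple of the volume on $O'$.

Harris' theorem, in the form given in~\cite{HM-Harris}, states the following. Suppose that a Markov kernel satisfies $PV\le\theta V+K(1-\theta)$ with $\theta<1$, and is bounded below by a fixed non-zero measure on $\{V\le R\}$ for some $R>2K$. Then it has a unique invariant probability measure, and its iterates converge to it geometrically in total variation, with prefactor $C(1+V)$.

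By~\eqref{lyap} this applies to $P_{T+1}$, and the semigroup property gives the estimate for all $t$. The density of $\mu$ is smooth by hypoellipticity. By uniqueness, $\mu$ is invariant under left translations.
\end{pf}

\subsection{A calculation for the symmetric top}\label{top}

We finish by showing that traps cannot be replaced by subspaces in Theorem~\ref{main}, and that Theorem~\ref{generic} does not hold for all eigenvalues. Take $G=SO(3)$, with an orthonormal basis such that $[e_2,e_3]=2e_1$, $[e_3,e_1]=e_2$ and $[e_1,e_2]=2e_3$. Then $q(z,z)=(-z_2z_3,\,0,\,z_1z_2)$. Let
\[
\FF=\R e_1\,,\qquad D=\begin{pmatrix}d_1&c&0\\c&d_2&0\\0&0&d_3\end{pmatrix},\qquad d_i>0\,,\quad0<c^2<d_1d_2\,.
\]
Neither the condition of~\cite{HS} nor the Kalman condition is satisfied. However, no proper subspace containing $e_1$ is closed under both $q$ and $D$.

\begin{proposition}
In this example the H\"ormander condition holds on $TG$ if and only if $d_3\ne2d_2$.
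\end{proposition}

\begin{pf}
The unforced components obey $\dot z_2=-cz_1-d_2z_2$ and $\dot z_3=z_1z_2-d_3z_3$. If $d_3=2d_2$, then $P=2cz_3+z_2^2$ satisfies $\dot P=-d_3P$. So the parabolic cylinder $\{P=0\}$ is a trap.

In general $b=X+z_1Y$ modulo multiples of $e_1$, where $X=(0,-d_2z_2,-d_3z_3)$ and $Y=(0,-c,z_2)$. The module over the polynomials generated by $\LB$ contains $e_1$ and $Y$, and is therefore closed under brackets with $X$. Hence it contains
\[
[Y,[X,Y]]=-c\,(d_3-2d_2)\,e_3\,.
\]
If $d_3\ne2d_2$, it follows that $\LB(0)=\gl$. As $\gl$ is simple, Theorem~\ref{main}(a) gives the H\"ormander condition on $TG$.
\end{pf}

\end{document}
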